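\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\st}[1]{\par\medskip\noindent\textbf{#1}\ }
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\Bst}{B_{\rm st}}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}

\title{A SHARP BOUND FOR COMPLEMENTS ON SURFACES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A projective log surface which has an $\RR$-complement, and whose boundary
multiplicities are standard or at least $5/6$, has an $n$-complement with
$\varphi(n)\le 20$ or $n\in\{46,56,78\}$. The bound $78$ is attained under
the hypotheses of Shokurov's boundedness theorem, so it is the optimal
constant in that theorem. The same sharp bound is derived for Kawamata log
terminal $3$-fold singularities.
\end{abstract}

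\tableofcontents

\section{Introduction}

The base field is $\CC$. Let $B$ be a real boundary on a normal projective
surface $S$. An \emph{$n$-complement} of $(S,B)$, or a complement of
\emph{index} $n$, is a divisor $B^+$ such that $(S,B^+)$ is log canonical (lc),
\[
n(K+B^+)\sim 0\quad\text{and}\quad nB^+\ge n\fl B+\fl{(n+1)\{B\}}.
\]
The multiplicities $1-1/m$, $m=1,2,\dots,\infty$, are called \emph{standard}.

\st{1.1. Example.}
Let $L_1,\dots,L_4$ be general lines in $\PP^2$. A boundary $\sum b_iL_i$
with all $b_i<1$ has an $n$-complement if and only if
\begin{equation}
\sum\fl{(n+1)b_i}\le 3n. \tag{1}
\end{equation}
For the standard multiplicities $1/2$, $2/3$, $10/11$, $12/13$ the first
solution is $n=66$ (cf.\ \cite[Example 10.3.1]{Pr}). Now take
\[
B_s=\tfrac12L_1+\tfrac23L_2+\tfrac{5+s}6L_3+\left(1-\tfrac s6\right)L_4,
\qquad 0<s<1,
\]
so that $K+B_s\equiv0$. The first solution is $n=60$ for $s=4/13$, and
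$n=78$ for $s=6/25$. In both cases the last two multiplicities exceed $6/7$.

\st{1.2. Example.}
On $\PP(1,2,3)$, with coordinates $y,z,x$ of weights $1,2,3$, take
\[
B_s=\tfrac12\{x=0\}+\tfrac{5+s}6\{x+y^3+yz=0\}+\left(1-\tfrac s4\right)\{z=0\}.
\]
Again $K+B_s\equiv0$. The least index of a complement is $46$ for $s=9/25$,
and $56$ for $s=4/11$. These values, and the values $60$ and $78$ above, are
verified in Section 6.

\medskip
We use the following conditions. The first three come from \cite{Sh2}.
\begin{description}
\item[{\rm(WLF)}] $(S,B)$ is lc and $-(K+B)$ is nef and big.
\item[{\rm(EEC)}] There is an \emph{$\RR$-complement}, that is, a boundary
$\Theta\ge B$ with $(S,\Theta)$ lc and $K+\Theta\equiv0$.
\item[{\rm(M)}] Each multiplicity of $B$ is standard or at least $6/7$.
\item[{\rm(M$^*$)}] Each multiplicity of $B$ is standard or at least $5/6$.
\end{description}
Shokurov's Main Theorem \cite[1.4]{Sh2} bounds the index under (WLF) and (M),
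without a value for the bound. With $\varphi$ denoting Euler's function, put
\[
N=\{n\mid\varphi(n)\le20\}\cup\{46,56,78\}.
\]
Thus $N$ consists of the positive integers up to $22$, the even ones up to
$50$, and $25$, $27$, $33$, $54$, $56$, $60$, $66$, $78$.

\st{1.3. Main Theorem.}
\emph{Under {\rm(EEC)} and {\rm(M$^*$)}, the pair $(S,B)$ has an
$n$-complement with $n\in N$. In particular, $n\le78$.}

\st{1.3.1.}
\emph{If in addition $K+B\equiv0$, then the least index of a complement
belongs to $N$.}

\st{1.3.2.}
\emph{Every $n\in N$ is the least index for a Kawamata log terminal (klt) pair
with $K+B\equiv0$ satisfying {\rm(M)}. The number $78$ is also the least index
for a klt pair with $-(K+B)$ ample satisfying {\rm(M)}.}

\st{1.3.3.}
\emph{If a pair as in the theorem has no complement of index at most $66$,
then it has an $\RR$-complement crepant birational to the pair $(\PP^2,B_s)$
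of Example {\rm1.1}, with $s\in[13/55,\,6/25]\cup[19/61,\,6/19]$.}

\st{1.3.4.}
\emph{If $5/6$ in {\rm(M$^*$)} is lowered to the next standard value $4/5$,
the conclusion $n\in N$ fails. If it is lowered to $3/4$, the bound $78$ fails
too.}

\medskip
Condition (WLF) implies (EEC) \cite[Proposition 2.5]{Sh2}. Over a base of
positive dimension the indices $1,2,3,4,6$ suffice \cite[Theorem 3.1]{Sh2}.
Hence $N$ can serve as the set $N_2$ in Shokurov's Main Theorem, and $78$ is
the optimal bound there.

\st{1.4. Corollary.}
\emph{A klt $3$-fold pair $(X,B)$ satisfying {\rm(M$^*$)} has, near each closed
point $P$, an $n$-complement with $n\in N$ which is not klt at $P$. Some such
pairs have no complement of index less than $78$ near $P$.}

\st{1.5. Remark.}
The closest earlier result is due to Loginov \cite[Theorems 1.1 and 1.4]{Lo}.
For \emph{standard} multiplicities he proved that the least indices on surfaces
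are the $n\ne60$ with $\varphi(n)\le20$, and he deduced the bound $66$ for
$3$-fold germs. This replaced much larger explicit bounds (see \cite{Li},
\cite{LS} and the introduction to \cite{Lo}). His cyclic cover argument is
repeated in Proposition 4.1. It needs $B^+\ge B$, which is automatic for
standard multiplicities but not for others. The examples above show that the
answer changes as well.

Under (M), the exceptional pairs with a divisor of log discrepancy at most
$1/7$ were classified by Shokurov \cite[\S5]{Sh2}, Abe \cite{Ab} and
Kudryavtsev \cite{Ku1}, who derived the bound $66$ for the standard ones among
them. See \cite{Ku2} for smaller multiplicities. We do not use these lists.
Boundedness without an explicit constant is known much more generally:
for Fano type pairs in every dimension \cite{Bi}, \cite{HLS}, \cite{Sh3}, and
for surfaces with arbitrary multiplicities \cite{CHX}.

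\st{1.6. Remark.}
Two questions are not settled here. For arbitrary multiplicities we do not find
the optimal bound; Example 6.5 shows that it is at least $80$. For $K+B\not\equiv0$ we
prove that the least index is at most $78$, but not that it belongs to $N$.

\medskip
The plan is as follows. Sections 2--4 reduce the theorem to a surface of
Picard number $1$ with $K+B\equiv0$. Section 5 contains the main new step. If
the complement of least index differs from $B$, it contains a curve of very
small degree. This curve leads to a model with two distinguished curves, and
adjunction leaves four types of such models. In Section 6 all their complements
are described by an approximation problem in one real variable, which we solve.
Section 7 treats $3$-folds. The log minimal model program (LMMP) and abundance
for surfaces are used freely.

\section{Regular complements}

We write $A(F,B)$ for the log discrepancy of a prime divisor $F$ on or over
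$S$. The largest boundary $\le B$ with standard multiplicities is denoted by
$\Bst$. Complements of index $1$, $2$, $3$, $4$ or $6$ are called
\emph{regular}.

\st{2.1. Definition.}
Let $B$ have all multiplicities $<1$, possibly negative. An
\emph{$n$-precomplement} of $B$ is a $\QQ$-divisor $\Theta$ such that
$n(K+\Theta)\sim0$ and
\begin{equation}
nA(F,\Theta)<(n+1)A(F,B) \tag{2}
\end{equation}
for every prime divisor $F$ on $S$.

Since $n\Theta$ is integral, (2) is equivalent to $n\Theta\ge\fl{(n+1)B}$. So,
when $B\ge0$, the complements are the lc precomplements. We have
$n\Theta=-\operatorname{div}\eta$ for a rational $n$-canonical form $\eta$. The
same formula defines the crepant transform of $\Theta$ on any birational model.

\st{2.2. Monotonicity Lemma.}
\emph{If $A(F,B)\le1/m$ for a positive integer $m$, then {\rm(2)} implies
$A(F,\Theta)\le1/m$. In particular, $\Theta\ge\Bst$ when $B\ge0$.}

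\begin{proof}
The integer $mnA(F,\Theta)$ is less than $n+1$.
\end{proof}

We need the following case of Shokurov's Inductive Theorem.

\st{2.3. Theorem} (\cite[2.3]{Sh2}).
\emph{Let $(S,\Gamma)$ be lc and not klt, with standard multiplicities. If
$-(K+\Gamma)$ is nef and {\rm(EEC)} holds, then $(S,\Gamma)$ has a regular
complement.}

\st{2.4. Proposition-Definition.}
\emph{Call $(S,B)$ {\rm exceptional} if it satisfies {\rm(EEC)} and
{\rm(M$^*$)} and has no regular complement. For such a pair, every
$\Theta\ge\Bst$ with $K+\Theta\equiv0$ is klt. In particular, $S$ is
$\QQ$-factorial, $(S,B)$ is klt, and every precomplement of $B$ is a
complement.}

\begin{proof}
Suppose that $\Theta$ is not klt. Taking a convex combination with an
$\RR$-complement of $B$, we may assume that it is lc and not klt. Let
$(S',\Theta')$ be a $\QQ$-factorial dlt modification. Let $\Gamma$ be the
maximum of $\fl{\Theta'}$ and the strict transform of $\Bst$, and put
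$G=\Theta'-\Gamma\ge0$.

For small $\varepsilon>0$ the pair $(S',\Theta'+\varepsilon G)$ is dlt. Its
LMMP $f\colon S'\to S''$ contracts only components of $G$, makes $f_*G$ nef, and
satisfies $G\ge f^*f_*G$. Theorem 2.3 gives a regular complement of
$f_*\Gamma$. It is $\ge f_*\Gamma$, because the multiplicities are standard, so
its crepant pull back is $\ge\Theta'-f^*f_*G\ge\Gamma$. Pushing forward to $S$,
we obtain a regular complement $B^+\ge\Bst$, of index $n$ say.

Consider a multiplicity $b>5/6$ of $B$. The corresponding multiplicity $b^+$
equals $1$, except possibly when $b<6/7$, $n=6$ and $b^+=5/6=\fl{7b}/6$. So
$B^+$ is a regular complement of $B$, a contradiction. The assertion on
precomplements follows from Lemma 2.2.
\end{proof}

\section{Local properties}

In this section $(S,\Delta)$ is a klt surface pair with standard multiplicities.
For a prime divisor $F$ on $S$ put $m_F=1/A(F,\Delta)$.

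A \emph{chart} at $P\in S$ is a finite map $\pi$ from a smooth analytic germ
onto the germ of $S$ at $P$, with ramification index $m_F$ over each curve $F$.
Thus $\pi^*(K+\Delta)=K$. To construct a chart, take the smooth cover of the
quotient singularity at $P$, and extract the $m_F$-th roots of the equations of
the components of $\Delta$. The result is a klt surface, and we take its smooth
cover.

\st{3.1. Lemma} (cf.\ \cite[\S5]{Ko}).
\emph{Let $C$ be a reduced curve having no common component with $\Delta$. If
$(S,\Delta+bC)$ is lc at $P\in C$ for some $b>5/6$, then on a chart $\pi^*C$ is
smooth or has a node. In particular, $(S,\Delta+C)$ is lc at $P$.}

\begin{proof}
The plane curve germ $\pi^*C$ is reduced, and its lc threshold exceeds $5/6$.
The threshold is at most $2/3$ for multiplicity $\ge3$, and equals $1/2+1/k$ for
the double point $x^2+y^k=0$.
\end{proof}

The next lemma is a variant of \cite[Lemma 4.4]{Sh2} which does not require
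$\Theta\ge B$.

\st{3.2. Main Lemma.}
\emph{Let $\Gamma=\sum\Gamma_i$ be reduced, with $(S,\Delta+\Gamma)$ lc, and let
$B=\Delta+\sum(1-a_i)\Gamma_i$ with all $a_i>0$. Then an $n$-precomplement
$\Theta$ of $B$ satisfies {\rm(2)} for every prime divisor $F$ over $S$.}

\begin{proof}
The divisor $R=n\Theta+(\Delta+\Gamma)-(n+1)B$ has positive multiplicities along
$\Gamma$ by (2). Its other multiplicities are non-negative by Lemma 2.2. For
every $F$ over $S$,
\[
(n+1)A(F,B)-nA(F,\Theta)=A(F,\Delta+\Gamma)+\operatorname{ord}_FR,
\]
and both terms on the right are non-negative. If the center of $F$ lies in
$\Gamma$, the second is positive. Otherwise the first equals $A(F,\Delta)>0$.
\end{proof}

For a klt pair $(S,B)$ satisfying (M$^*$) we write
\begin{equation}
B=\Delta+\sum_{i=1}^k(1-a_i)C_i,\qquad 0<a_i<\tfrac16, \tag{3}
\end{equation}
where $\Delta$ collects the multiplicities $\le5/6$, which are standard. By
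Lemma 3.1, the Main Lemma applies to every such pair, with $\Gamma=\sum C_i$.

\section{Global complements}

\st{4.1. Proposition.}
\emph{Let $B^+$ be a complement of least index $n$ of an exceptional pair
$(S,B)$. If $B^+\ge B$, then $\varphi(n)\le20$.}

\begin{proof}
We follow \cite[Lemmas 2.4 and 3.1]{Lo}. Let $\eta$ be a rational $n$-canonical
form with divisor $-nB^+$. An $n$-th root $\omega$ of $\eta$ is a rational
$2$-form over a cyclic extension of $\CC(S)$, of some degree $d\mid n$. Since
$\omega^d$ descends to $S$ and $B^+\ge B$, the divisor $B^+$ is a
$d$-complement. Hence $d=n$.

If a divisorial valuation $F'$ of the extension lies over $F$ with ramification
index $e$, then
\[
\operatorname{ord}_{F'}\omega+1=eA(F,B^+)>0.
\]
So $\omega$ is regular on smooth projective models. The extension therefore has
a unique minimal model $Y$. The Galois group $\mu_n$ acts on $Y$, and it acts
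faithfully on $\CC\omega$.

Let $\omega'\ne0$ be any eigenvector in $H^0(Y,K_Y)$. For some $0\le n'<n$ the
form $\eta'=\omega^{n'+1}/\omega'$ is invariant, so it is a rational
$n'$-canonical form on $S$. For a prime divisor $F$ on $S$,
\begin{align*}
e(\operatorname{ord}_F\eta'+n')
&=(n'+1)(\operatorname{ord}_{F'}\omega+1)-(\operatorname{ord}_{F'}\omega'+1)\\
&<e(n'+1)A(F,B).
\end{align*}
If $n'>0$, then $-\operatorname{div}(\eta')/n'$ is an $n'$-precomplement. By
Proposition 2.4 it is a complement, contrary to the choice of $n$. So $n'=0$, and
$\eta'$ is a function without zeros, hence a constant.

Thus $p_g(Y)=1$, and Noether's formula gives $b_2(Y)=22-8q(Y)-K_Y^2\le22$. A
generator of $\mu_n$ acts on $H^2(Y,\QQ)$ with a primitive $n$-th root of unity
as an eigenvalue, and it fixes an ample class. Hence $\varphi(n)\le21$. As $n>2$,
the number $\varphi(n)$ is even.
\end{proof}

\begin{proof}[Proof of the Main Theorem and of {\rm1.3.1}: Standard case]
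Let $(S,B)$ be exceptional with $B=\Bst$, and let $\Theta$ be an
$\RR$-complement. The divisors $\Theta'\ge B$ supported on $\Theta$ with
$K+\Theta'\equiv0$ form a non-empty rational polyhedron. By Proposition 2.4 and
abundance, its rational points are complements. A complement of least index is
$\ge B$ by Lemma 2.2, so Proposition 4.1 applies.
\end{proof}

The following reduction is modelled on the minimization in \cite[\S4]{Sh2}. See
also \cite[\S2]{HS}.

\st{4.2. Proposition.}
\emph{Let $(S,B)$ be exceptional. There are a birational morphism $S\to S_1$ and
an exceptional pair $(S_1,B_1)$ such that
\begin{description}
\item[{\rm(i)}] its $n$-complements and $\RR$-complements pull back to those of
$(S,B)$;
\item[{\rm(ii)}] either $B_1$ is standard, or $\rho(S_1)=1$ and $K+B_1\equiv0$;
\item[{\rm(iii)}] if $K+B\equiv0$, the two pairs have complements of the same
indices.
\end{description}}

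\begin{proof}
In the notation (3) we allow two operations.

(a) Replace $B$ by $B+\lambda C_1$, where $\lambda\ge0$ and
$-(K+B+\lambda C_1)$ is numerically equivalent to an effective divisor. The new
pair satisfies (EEC) by Proposition 2.4, and its complements are complements
of $B$.

(b) Contract a curve $F$ with $F^2<0$ and $(K+B)\cdot F\ge0$. The contraction
exists, because $F$ is negative for the klt divisor $K+\Theta+\varepsilon F$,
where $\Theta$ is an $\RR$-complement. The image of $\Theta$ is a klt
$\RR$-complement of the new pair. The log discrepancy of $F$ for the new pair is
at most $A(F,B)$. So $\RR$-complements pull back, and $n$-complements pull back
by the Main Lemma.

Both operations satisfy (i), and therefore preserve exceptionality. If
$K+B\equiv0$, then (a) is trivial, and (iii) follows because complements also
push forward.

Among the pairs obtained by these operations, choose one of least Picard number,
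and denote it again by $(S,B)$. We may assume that $k\ge1$. The class
$G=-(K+B)$ is effective and is positive on every curve of negative square, so it
is nef. This remains true after further operations (a).

Suppose that $G^2>0$. Then the cone of curves is generated by finitely many
curves, and nef divisors are semi-ample. Apply (a) with the largest $\lambda$ for
which $G-\lambda C_1$ is nef. The new $G$ vanishes on some curve, which must have
non-negative square. By the Hodge index theorem we now have $G^2=0$.

Next we note that $C_1$ cannot be horizontal for a fibration over a curve on
whose fibres $K+B\equiv0$. Otherwise the general fibre is rational, and the
multiplicities of $B$ on it add up to $2$. After one multiplicity $1-a_1$ is
removed, the sum of the others lies in $(1,7/6)$. Multiplicities less than $1$
satisfying (M$^*$) have no such sum.

Suppose that $G^2=0$ and $G\not\equiv0$. By abundance for
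$K+\Theta+\varepsilon(\Theta-B)\equiv\varepsilon G$, the class $G$ is a multiple
of a fibre of a fibration over a curve. The fibres contain no curves of negative
square, so they are irreducible. As $C_1$ is vertical, $G\equiv\lambda C_1$ for
some $\lambda>0$. Operation (a) then makes $G\equiv0$.

Finally, let $G\equiv0$. Then $S$ has no curves of negative square. So an
extremal contraction for $K+B-\varepsilon C_1$ is not birational. It is not onto
a curve, since $C_1$ would be horizontal. Hence $\rho(S)=1$.
\end{proof}

\section{Exceptional complements}

\st{5.1. Definition.}
A \emph{model} $(T,\Delta,C,E)$ consists of a projective klt surface pair
$(T,\Delta)$ with standard multiplicities and $\rho(T)=1$, a reduced curve
$C\ne0$, and a prime divisor $E$, such that $(T,\Delta+C+E)$ is lc and
\[
H:=K_T+\Delta+C+E\equiv\alpha C,\qquad 0<\alpha<\tfrac13.
\]

\st{5.2. Lemma.}
\emph{In a model, $E\cong\PP^1$, and $C$ meets $E$ transversally at smooth
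points of $T$. There are four possible types:}
\[
\begin{array}{c|c|c|c}
\text{type}&\operatorname{Diff}_E(\Delta)&C\cdot E&\alpha\\ \hline
(2,3)&\frac12P_2+\frac23P_3&1&1/6\\
(2,4)&\frac12P_2+\frac34P_4&1&1/4\\
(2)&\frac12P_2&2&1/4\\
(2,5)&\frac12P_2+\frac45P_5&1&3/10
\end{array}
\]

\begin{proof}
We recall the local form of the different of $\Delta+C$ on the normalization of
$E$ (see \cite[\S3]{Sh1}, \cite[Lemma 2.25]{Sh2}, \cite[Chapter 2]{Pr}).
\begin{itemize}
\item At $P\in C\cap E$ the pair $(T,C+E)$ is $(\CC^2,\{xy=0\})/\mu_{r_P}$, and
$\Delta$ is absent. The local intersection number is $1/r_P$, and the different
has multiplicity $1$.
\item The other multiplicities are standard. Where the multiplicity is
$1-1/m<1$, there is a chart $\CC^2\to\CC^2/\mu_m$ for a diagonal action. The
preimage of $E$ is an axis, on which $\mu_m$ acts faithfully. In particular, $E$
is smooth and $mE$ is Cartier there.
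\end{itemize}
Let $g$ be the geometric genus of $E$, let $j=\#(C\cap E)\ge1$, and let $\Sigma$
be the sum of the multiplicities of the different outside $C$. Computing
$H\cdot E$ in two ways gives
\[
0<2g-2+j+\Sigma=\alpha\sum_{P\in C\cap E}\frac1{r_P}<\frac j3.
\]
Hence $g=0$ and $j\le2$.

If $j=2$, then $0<\Sigma<2/3$, so $\Sigma=1/2$. Then $\sum1/r_P>3/2$, so both
$r_P$ equal $1$. If $j=1$, then $1<\Sigma<4/3$. So $\Sigma$ has two terms, $1/2$
and $1-1/m$ with $m\in\{3,4,5\}$, and $\alpha=r_P(1/2-1/m)<1/3$ forces $r_P=1$.
\end{proof}

\st{5.3. Theorem.}
\emph{Let $(S,B)$ be exceptional, with $\rho(S)=1$, $K+B\equiv0$ and $B$ not
standard. Then either it has a complement whose least index $n$ satisfies
$\varphi(n)\le20$, or it is crepant birational to $(T,B_T)$, where
$(T,\Delta_T,C,E)$ is a model with $C$ prime and}
\[
B_T=\Delta_T+(1-a)C+(1-a')E,\qquad \tfrac\alpha2\le a<\tfrac16,\quad a'>0.
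\]

\begin{proof}[Proof: Case $k\ge2$]
In the notation (3), the pair $(S,\Delta+\sum C_i)$ is lc by Lemma 3.1, and its
log canonical divisor is $\equiv\sum a_iC_i$. Measure degrees with any ample
divisor. Number the curves so that $a_k\deg C_k$ is the smallest of the numbers
$a_i\deg C_i$. Put $E=C_k$ and $C=\sum_{i<k}C_i$. Then $\sum a_iC_i\equiv\alpha C$
with
\[
0<\alpha\le\frac k{k-1}\max_{i<k}a_i<\frac k{6(k-1)}\le\frac13.
\]
So $(S,\Delta,C,E)$ is a model. If $k\ge3$, then $\alpha<1/4$ and $C\cdot E\ge2$,
which contradicts Lemma 5.2. Hence $k=2$ and $\alpha\le2a_1$, as required.
\end{proof}

\begin{proof}[Proof: Case $k=1$]
Now $B=\Delta+(1-a)C$, and $a$ is rational because $K+B\equiv0$. So $B$ is a
complement of itself. Let $B^+$ be a complement of least index $n$. By
Proposition 4.1 we may assume that $B^+\ne B$.

First, we find a curve of small degree. By Lemma 2.2,
\[
nB^+=n\Delta+(n-c)C+D,\qquad c<(n+1)a,
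\]
where $D\ge0$ does not contain $C$. Then $D\equiv(c-na)C$ with $c-na<a$. Also
$D\ne0$, since otherwise $B^+=B$. Let $D_0$ be a component of $D$ and put
$m=m_{D_0}$. The multiplicity of $D_0$ in $D$ lies in $\frac1m\ZZ$, so
\[
\tfrac1mD_0\equiv eC,\qquad 0<e<a.
\]

Second, we move the boundary towards this curve. For $0\le\lambda\le1$ the divisor
\[
B(\lambda)=B+\lambda\left(\tfrac1mD_0-eC\right)
\]
is a boundary with $K+B(\lambda)\equiv0$. The curve $D_0$ has multiplicity $1$ in
$B(1)$. Let $\lambda_0\in(0,1]$ be the first value for which $B(\lambda_0)$ is not
klt. Then $B(\lambda_0)$ is lc, and its multiplicity along $C$ is $1-\beta$, where
\[
a<\beta=a+\lambda_0e<2a<\tfrac13.
\]

Third, we construct a surface $T$ of Picard number $1$ which carries $C$ and a
divisor $E$ with $A(E,B(\lambda_0))=0$. We put $a'=A(E,B)>0$. If $\lambda_0=1$,
take $T=S$ and $E=D_0$.

If $\lambda_0<1$, choose any such $E$; it is exceptional over $S$. For $\lambda$
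slightly less than $\lambda_0$ we have $0<A(E,B(\lambda))<1$. So there is a
morphism $S'\to S$ extracting only $E$. The crepant pull back of $B(\lambda)$ is a
klt boundary, and it is big because its support contains the preimage of $C$.
Thus $S'$ is of Fano type, and its second extremal ray has a contraction
$g\colon S'\to T$. Keep the same letters for strict transforms. The crepant pull
backs of $B$ and $B(\lambda_0)$ are
\[
B'=\Delta+(1-a)C+(1-a')E,\qquad
\Theta'=\Delta+(1-\beta)C+E+\tfrac{\lambda_0}mD_0.
\]
They are numerically equivalent, so on $S'$
\begin{equation}
(\beta-a)C\equiv\tfrac{\lambda_0}mD_0+a'E. \tag{4}
\end{equation}
Suppose that $g$ is a fibration, with general fibre $F$. Then $E\cdot F>0$, and
$C\cdot F>0$ by (4). Since $\Theta'\cdot F=2$ and $1-\beta>2/3$, we get
$E\cdot F=C\cdot F=1$ and $\Delta\cdot F=0$. But then $B'\cdot F=2-a-a'<2$, a
contradiction. So $g$ is birational. It does not contract $E$, and it does not
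contract $C$, because $C^2\ge0$ by (4).

Finally, we check that we have a model. In both cases the crepant transform of $B$
on $T$ is $B_T=\Delta_T+(1-a)C+(1-a')E$ with $\Delta_T$ standard. The transform of
$B(\lambda_0)$ is an lc boundary
\[
\Theta_T\ge\Delta_T+(1-\beta)C+E.
\]
The pair $(T,\Delta_T)$ is klt, since $\Delta_T$ is dominated by the transform of
$B(\lambda)$ for $\lambda$ slightly less than $\lambda_0$.

The pair $(T,\Delta_T+C+E)$ is lc outside $E$ by Lemma 3.1 applied to $B_T$. It is
lc outside $C$ because $\Theta_T$ is. On a chart at a point of $C\cap E$, the
divisor $\pi^*E+(1-\beta)\pi^*C$ is lc. So $\pi^*E$ is smooth, and
$(1-\beta)(\pi^*C\cdot\pi^*E)\le1$ by adjunction. The two curves are therefore
transversal, and the pair is lc at this point too.

We have $H\equiv aC+a'E$, so $\alpha>0$. Comparison with $K+\Theta_T\equiv0$ gives
$\alpha\le\beta<2a<1/3$.
\end{proof}

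From now on we write $\Delta$ for $\Delta_T$. Let $\mathcal D$ be the group of
$\QQ$-divisors on $T$ whose multiplicity at each prime divisor $F$ lies in
$\frac1{m_F}\ZZ$. It contains $H$. As usual, $M\sim M'$ means that $M-M'$ is the
divisor of a rational function.

\st{5.4. Corollary.}
\emph{For any model with $C$ prime and any $a,a'>0$, the divisor
$B_T=\Delta+(1-a)C+(1-a')E$ has an $n$-precomplement if and only if there are
integers $c,c'$ and an effective $D\in\mathcal D$, not containing $E$, with}
\begin{equation}
c<(n+1)a,\qquad c'<(n+1)a',\qquad D\sim cC+c'E-nH. \tag{5}
\end{equation}
\emph{In the second alternative of Theorem {\rm5.3}, these $n$ are exactly the
indices of complements of $(S,B)$.}

\begin{proof}
Write $n\Theta=n\Delta+(n-c)C+(n-c')E+D$ and use Lemma 2.2. This gives the first
assertion. The Main Lemma applies to both $(S,B)$ and $(T,B_T)$, so crepant
transformation identifies their $n$-precomplements. On $S$ these are complements
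by Proposition 2.4.
\end{proof}

\section{Classification of indices}

In this section $(T,\Delta,C,E)$ is a model with $C$ prime, and $B_T$ is as in
Corollary 5.4, with $K+B_T\equiv0$. Thus $H\equiv aC+a'E$. Put
\[
J(q,n)=\Bigl(\frac q{n+1},\frac{q+1}{n+1}\Bigr).
\]
In three of the four types, $B_T$ is a convex combination of two regular
complements, and these determine all the indices.

\st{6.1. Proposition.}
\emph{Suppose that $\alpha=1/\ell$ with $\ell\in\{4,6\}$, and put $s=1-\ell a$.
Then $E\equiv wH$ for a positive integer $w$, and some multiple
$u\in\{1,2,3,4,6\}$ of $w$ has the following property. The divisor $B_T$ has an
$n$-precomplement if and only if there is an integer $q$ with}
\begin{equation}
u\mid q,\qquad \ell\mid n-q,\qquad s\in J(q,n). \tag{6}
\end{equation}

\begin{proof}
In the types $(2,3)$, $(2,4)$, $(2)$ we have respectively $H\cdot E=1/6$, $1/4$,
$1/2$, and the divisors $6E$, $4E$, $2E$ are Cartier. So $w=E^2/(H\cdot E)$ is a
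positive integer. Note that $wa'=s$. The boundaries
\[
\Theta_1=\Delta+(1-\tfrac1\ell)C+E,\qquad \Theta_2=\Delta+C+(1-\tfrac1w)E
\]
are standard, lc and not klt, and $K+\Theta_i\equiv0$. By Theorem 2.3 each has a
regular complement, which can only be the boundary itself. For $\Theta_1$ the
index is a multiple of $\ell$, hence equal to $\ell$. Thus $\ell H\sim C$. Let $u$
be the least positive integer with $u(K+\Theta_2)\sim0$. It belongs to
$\{1,2,3,4,6\}$ and is divisible by $w$.

Given (5), we have $D\equiv(\ell c+wc'-n)H$. The integer $\ell c+wc'-n$ is less
than $(n+1)-n=1$. Hence $D=0$ and $n=\ell c+q$, where $q=wc'$. Then
\[
0\sim nH-cC-c'E\sim q(K+\Theta_2),
\]
so $u\mid q$. The two inequalities in (5) say precisely that $s\in J(q,n)$.
Conversely, (6) gives (5) with $c=(n-q)/\ell$, $c'=q/w$ and $D=0$.
\end{proof}

For the remaining type we lift sections from $E$.

\st{6.2. Lemma.}
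\emph{Let the type be $(2,m)$ with $m\in\{3,5\}$. For $M\in\mathcal D$ the number
$\deg M:=2m(M\cdot E)$ is an integer. The divisor $M$ is linearly equivalent to an
effective divisor not containing $E$ if and only if
$\deg M\in2\ZZ_{\ge0}+m\ZZ_{\ge0}$. In particular, $\deg M=0$ implies $M\sim0$.}

\begin{proof}
We may assume that $E$ is not a component of $M$. The charts in the proof of Lemma
5.2 show that
\[
M|_E=\fl{M|_E}+\tfrac i2P_2+\tfrac jmP_m,\qquad 0\le i\le1,\quad 0\le j\le m-1,
\]
with integers $i,j$. Thus $\deg M=2mh+mi+2j$, where $h$ is the degree of
$\fl{M|_E}$ on $E\cong\PP^1$. This number lies in the stated semigroup exactly
when $h\ge0$. The condition is therefore necessary.

Suppose that $h\ge0$. On each chart, $\pi^*M$ is Cartier. Restricting it to the
axis over $E$ and taking invariants gives the exact sequence
\[
0\to\mathcal O_T(\fl M-E)\to\mathcal O_T(\fl M)\to\mathcal O_E(\fl{M|_E})\to0.
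\]
We have
\[
\fl M-E=K_T+(\Delta-\{M\})+(M+C-H).
\]
Here $0\le\Delta-\{M\}\le\Delta$, and $M+C-H$ is ample. So
$H^1(T,\fl M-E)=0$ by the Kawamata--Viehweg vanishing, and a non-zero section on
$E$ lifts to $T$.
\end{proof}

\st{6.3. Proposition.}
\emph{Let the type be $(2,5)$. Put $w=\deg E$ and $\sigma=3-10a$. Then
$w\in\{1,2,3,4,5,6,8,10\}$. The divisor $B_T$ has an $n$-precomplement if and only
if there are $d\in\{0,2\}$ and an integer $q$ with}
\begin{equation}
w\mid q,\qquad 10\mid 3n+d-q,\qquad \frac q{n+1}<\sigma<\frac{q+3-d}{n+1}. \tag{7}
\end{equation}

\begin{proof}
We have $\deg H=3$, $\deg C=10$ and $wa'=\sigma$. In (5) put $q=wc'$ and
$d=\deg D=10c+q-3n$. The inequalities in (5) become those in (7), and they force
$d<3$. By Lemma 6.2, the divisor $D$ exists exactly when $d\in\{0,2\}$.

It remains to restrict $w$. Since $\deg(C-3H)=1$, Lemma 6.2 gives effective
$X,Y\in\mathcal D$ of degrees $5$ and $2$, not containing $E$, and
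$2X\sim5Y\sim C$. The divisors $2X$ and $5Y$ restrict to $P_2$ and $P_5$. So their
equations span $H^0(E,C|_E)$. If $f$ is the equation of $C$, some linear
combination $f_0$ of these two equations therefore agrees with $f$ on $E$.

Suppose that $f=f_0$. The curves $X$ and $Y$ meet, because $\rho(T)=1$. On a chart
at a common point, $C$ has an equation $\lambda x^2+\mu y^5$, with $x$ and $y$ in
the maximal ideal. This germ is neither smooth nor a node, contrary to Lemma 3.1.

So $f\ne f_0$, and $C-E$ is linearly equivalent to an effective divisor. Hence
$10-w$ lies in the semigroup generated by $2$, $5$ and $w$. This excludes $w=7$,
$w=9$ and $w>10$.
\end{proof}

\begin{proof}[Proof of the Main Theorem and of {\rm1.3.1}: Strategy]
We may assume that the pair is exceptional. By Proposition 4.2, the standard case,
Theorem 5.3 and Corollary 5.4, it is enough to prove the following. If
$\alpha/2\le a<1/6$, then $B_T$ has a precomplement, and the least index of one
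belongs to $N$.
\end{proof}

\begin{proof}[Proof: Types $(2,3)$, $(2,4)$ and $(2)$]
Here $s\in(0,1/2]$ for $\ell=6$, and $s\in(1/3,1/2]$ for $\ell=4$. Each row below
lists pairs $(q,n)$ with $u\mid q$, $\ell\mid n-q$ and $n\in N$. The intervals
$J(q,n)$ run from left to right, consecutive ones overlap, and together they cover
the range of $s$.
\[
\begin{array}{c|c|l}
\ell&u&(q,n)\\ \hline
6&6&(0,6),(6,42),(6,36),(12,66),(6,30),(12,54),\\
&&(18,78),(6,24),(12,42),(18,60),(24,78),(6,18),\\
&&(18,48),(12,30),(18,42),(24,54),(30,66),(6,12)\\ \hline
6&4&(0,6),(4,28),(8,50),(4,22),(8,38),(12,54),\\
&&(4,16),(12,42),(8,26),(12,36),(16,46),(20,56),\\
&&(4,10),(20,44),(16,34),(12,24)\\ \hline
6&3&(0,6),(3,21),(6,36),(3,15),(6,24),(12,42),\\
&&(3,9),(12,30),(9,21),(15,33),(6,12)\\ \hline
6&2&(0,6),(2,14),(6,30),(2,8),(6,18),(4,10),(10,22),(6,12)\\ \hline
6&1&(0,6),(1,7),(2,8),(3,9),(4,10),(5,11),(6,12)\\ \hline
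4&6&(6,18),(12,32),(18,46),(6,14),(18,38),(12,24)\\ \hline
4&4&(4,12),(8,20),(12,28),(4,8)\\ \hline
4&3&(6,18),(9,25),(3,7),(12,24)\\ \hline
4&1,2&(2,6),(6,14),(4,8)
\end{array}
\]
By Proposition 6.1 there is a precomplement with index in $N$.

The least index is divisible by $\gcd(\ell,u)$ and does not exceed the largest $n$
in its row. This leaves four possible values outside $N$. For each of them, $s$
must avoid the listed intervals with smaller $n$, and $q=\fl{(n+1)s}$. We obtain:
\[
\begin{array}{c|c|c|c}
(\ell,u)&n&s\text{ lies in}&q\\ \hline
(6,6)&72&[13/55,6/25]\cup[19/61,6/19]&17,22,23\\
(6,4)&52&[3/13,4/17]\cup[17/47,4/11]&12,19\\
(6,3)&39&[7/25,3/10]&11,12\\
(4,3)&23&(1/3,1/2]&8,\dots,12
\end{array}
\]
None of these $q$ satisfies both divisibilities in (6).
\end{proof}

\begin{proof}[Proof: Type $(2,5)$]
Here $\sigma\in(4/3,3/2]$. The following triples satisfy the divisibilities in
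(7), and in each row their intervals cover this range.
\[
\begin{array}{c|l}
w&(q,n,d)\\ \hline
1,2,4,8&(8,6,0)\\
3,6&(24,18,0),(18,12,2),(30,20,0)\\
5&(40,30,0),(35,25,0),(30,20,0)\\
10&(40,30,0),(70,50,0),(30,20,0)
\end{array}
\]
In the first two rows the least index is at most $20$. For $w=5$ it is at most
$30$, and it is congruent to $0$ or $1$ modulo $5$ by (7). For $w=10$ it is even
and at most $50$. In every case it belongs to $N$. This completes the proof of the
Main Theorem and of 1.3.1.
\end{proof}

\begin{proof}[Proof of {\rm1.3.3}]
By the proof above, the reduction ends with $(\ell,u)=(6,6)$ and with $s$ in the
stated set. By Proposition 4.2(i), the crepant transform of $B_T$ is an
$\RR$-complement of the original pair.

The type is $(2,3)$, so Lemma 6.2 gives $E\sim wH$. Hence $w=u=6$ and $E^2=1$.
Modulo integers, $E^2$ is a sum of two fractions whose exact denominators are the
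orders of the cyclic quotient singularities of $T$ at $P_2$ and $P_3$. These orders
divide $2$ and $3$ respectively, so both equal $1$. Thus $E$ is a smooth rational
curve of square $1$ in the smooth locus. Since $H^1(\mathcal O_T)=0$, the system
$|E|$ defines a birational morphism $T\to\PP^2$. It is an isomorphism because
$\rho(T)=1$. By Lemma 5.2, $C$ and the two components of $\Delta$ are lines. No
three of the four lines are concurrent, as $(T,\Delta+C+E)$ is lc. So $B_T=B_s$.
\end{proof}

For lower bounds we use a familiar property of Farey neighbours.

\st{6.4. Lemma.}
\emph{In Proposition {\rm6.1}, let $v_1=(q_1,n_1)$ and $v_2=(q_2,n_2)$ satisfy the
divisibilities in {\rm(6)}, with $n_1,n_2>0$ and $q_2n_1-q_1n_2=\ell u$. If}
\[
\frac{q_1+1}{n_1+1}\le s\le\frac{q_2}{n_2+1},
\]
\emph{then every precomplement of $B_T$ has index at least $n_1+n_2$.}

\begin{proof}
The vectors $v_1,v_2$ form a basis of the lattice defined by the divisibilities.
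Put $L(q,n)=q-sn$. The condition $s\in J(q,n)$ reads $s-1<L(q,n)<s$, whereas
$L(v_1)\le s-1<0$ and $L(v_2)\ge s>0$. Let $(q,n)=iv_1+jv_2$ satisfy (6), with
$n>0$. If $i\le0$, then $j\ge1$ and $L(q,n)\ge s$. If $j\le0$, then $i\ge1$ and
$L(q,n)\le s-1$. Hence $i,j\ge1$.
\end{proof}

\begin{proof}[Proof of {\rm1.3.2}]
Each $n\ne60$ with $\varphi(n)\le20$ is the least index for a klt pair with
standard multiplicities and $K+B\equiv0$ \cite[Theorem 1.1]{Lo}.

In Examples 1.1 and 1.2, let $C$ and $E$ be the last two components of $B_s$, and
let $\Delta$ be the rest. The components have normal crossings on
$\CC^3\setminus\{0\}$, so $\Delta+C+E$ is lc. We get models with $\ell=6$, and with
$w=u=6$ and $w=u=4$ respectively. In each of the following rows Lemma 6.4 applies,
and $v_1+v_2$ satisfies (6).
\[
\begin{array}{c|c|c|c|c}
\text{Example}&s&v_1&v_2&\text{least index}\\ \hline
1.2&9/25&(12,36)&(4,10)&46\\
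1.2&4/11&(16,46)&(4,10)&56\\
1.1&4/13&(12,42)&(6,18)&60\\
1.1&6/25&(12,54)&(6,24)&78
\end{array}
\]
These pairs are klt, satisfy (M) and have no regular complement. By Proposition 2.4
their precomplements are complements.

In the last row, decrease the multiplicity $131/150$ by a small $\varepsilon>0$.
This preserves (M), makes $-(K+B)$ ample, and does not change $\fl{(n+1)B}$ for
$n\le78$.
\end{proof}

The next example proves 1.3.4.

\st{6.5. Example.}
Give four general lines the multiplicities $1/2$, $1-1/m$, $1-x$, $1-y$, where
$x+y=1/2-1/m$. The pair is klt and $K+B\equiv0$. Inequality (1) becomes
\begin{equation}
\fl{n/2}+\fl{n/m}+\lceil(n+1)x\rceil+\lceil(n+1)y\rceil-2\ge n, \tag{8}
\end{equation}
and it forces $\{n/2\}+\{n/m\}<x+y$.

Take $m=7$, $x=13/70$, $y=6/35$. The last three multiplicities exceed $4/5$. We
need $n\equiv0,2$ or $8\pmod{14}$. The elements of $N$ in these classes are
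\[
2,\ 8,\ 14,\ 16,\ 22,\ 28,\ 30,\ 36,\ 42,\ 44,\ 50,\ 56,\ 78.
\]
For each of them the left side of (8) equals $n-1$. So no complement has its index
in $N$.

Take $m=5$, $x=4/19$, $y=17/190$. The last three multiplicities exceed $3/4$. We
need $n\equiv0$ or $6\pmod{10}$. For the fifteen such $n<80$ the left side of (8)
equals $n-1$, and for $n=80$ it equals $80$. So the least index is $80$.

\section{Complements of 3-fold singularities}

The method of lifting is that of \cite[Theorem 5.6]{Sh1}, \cite[Theorem 7.1]{Sh2}
and \cite{PS}. In \cite[7.1.1]{Sh2} the non-standard multiplicities must be at
least $l/(l+1)$, where $l$ is the largest surface index. The Main Lemma lets us
work under (M$^*$) instead.

\begin{proof}[Proof of Corollary {\rm1.4}]
There is a projective birational morphism $g\colon Y\to X$, with a single
exceptional divisor $S=g^{-1}(P)$, such that $-S$ is ample over $X$ and
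$(Y,S+B_Y)$ is purely log terminal \cite[Lemma 1]{Xu}. Here $B_Y$ is the strict
transform of $B$. (For real $B$, apply that lemma to a rational klt boundary
$\ge B$ near $P$.) Then $-(K_Y+S+B_Y)$ is ample over $X$.

Put $B_S=\operatorname{Diff}_S(B_Y)$. The pair $(S,B_S)$ is klt, and $-(K_S+B_S)$
is ample. The multiplicities of $B_S$ have the form $1-(1-b)/r$, where $r$ is a
positive integer and $b$ is $0$ or a multiplicity of $B$
\cite[Corollary 3.10]{Sh1}. So they satisfy (M$^*$). The Main Theorem gives an
$n$-complement $\Theta$ of $(S,B_S)$ with $n\in N$.

On a log resolution $W\to Y$, let $S'$ be the strict transform of $S$, and let
$-L=K_W+S'+B_W$ be the pull back of $K_Y+S+B_Y$. Put
\[
M=K_W+S'+\lceil(n+1)L\rceil=-n(K_W+S')-\fl{(n+1)B_W}.
\]
By the Main Lemma, the crepant pull back $\Theta'$ of $\Theta$ to $S'$ satisfies
$n\Theta'\ge\fl{(n+1)B_W}|_{S'}$. The difference is an effective divisor linearly
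equivalent to $M|_{S'}$. Since $L$ is nef and big over $X$, the relative
Kawamata--Viehweg vanishing for $M-S'$ extends it to an effective $D\sim M$ over a
neighbourhood of $P$.

Let $B_Y^+$ be the image of $(\fl{(n+1)B_W}+D)/n$ on $Y$. Then
$n(K_Y+S+B_Y^+)\sim0$, $nB_Y^+\ge\fl{(n+1)B_Y}$ and
$\operatorname{Diff}_S(B_Y^+)=\Theta$. By inversion of adjunction \cite{Ka}, the
pair $(Y,S+B_Y^+)$ is lc near $S$. Hence $g_*B_Y^+$ is an $n$-complement near $P$,
and $S$ has log discrepancy $0$ for it.

For the last assertion, take four general planes through $0\in\CC^3$, with the
multiplicities of the pair with ample $-(K+B)$ in the proof of 1.3.2. This pair is
klt. An $n$-complement has multiplicity at most $3$ at the origin. This is
inequality (1), so $n\ge78$.
\end{proof}

\end{document}
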